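# Stability of dormant tumors with several cell species

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary model of a tumor made of proliferating, quiescent and dead cells, moving by the Stokes equations or by Darcy's law. We prove that it has exactly one radial stationary state, and that this state attracts every radial solution with living cells on its surface. Apart from one degenerate case, the state is nonlinearly exponentially stable under non-radial perturbations when the surface tension is large, and unstable when it is small. For the two-species model there is no degenerate case, and the results settle two conjectures and a question of Cui.

## 1. Introduction

### The model

The tumor occupies $\Omega(t)\subset\mathbb R^3$. The nutrient $\sigma$, the velocity $v$, and the volume fractions $P,Q,N\ge0$ of proliferating, quiescent and dead cells satisfy
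$$
\begin{aligned}
\varepsilon\sigma_t&=\Delta\sigma-F(\sigma),\qquad P+Q+N=1,\\
P_t+\operatorname{div}(Pv)&=(K_B-K_Q-K_A)P+K_PQ,\\
Q_t+\operatorname{div}(Qv)&=K_QP-(K_P+K_D)Q,\\
N_t+\operatorname{div}(Nv)&=K_AP+K_DQ-K_RN .
\end{aligned}
$$
On $\partial\Omega(t)$ we have $\sigma=1$, and the normal velocity is $v\cdot \mathbf n$. Let $\kappa$ be the mean curvature and $\gamma>0$ the surface tension. The system is closed by one of two laws.

* **Stokes:** $\operatorname{div}\mathbf T=0$, where $\mathbf T=\nabla v+\nabla v^T-(\Pi+\frac23\operatorname{div}v)I$, with $\mathbf T\mathbf n=-\gamma\kappa\mathbf n$ on the boundary and $\int v=\int v\times x=0$.
* **Darcy:** $v=-\nabla\Pi$, with $\Pi=\gamma\kappa$ on the boundary.

In the *two-species model* dead cells are removed at once: $N\equiv0$ and its equation is dropped.

The rate $K_R>0$ is constant. The other rates and $F$ are smooth functions of $\sigma$. We assume throughout that, on $[0,1]$,
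$$
\begin{gathered}
F(0)=K_B(0)=K_P(0)=0,\qquad F',K_B',K_P'>0,\\
K_A(1)=K_D(1)=K_Q(1)=0,\qquad K_D',K_Q'<0,\quad K_A'\le0,\\
K_A\le K_D,\qquad K_B'-K_A'+K_D'\ge0 .
\end{gathered}
$$
For $K_A\equiv0$ these follow from the standard hypotheses of [CF2, C1, C3].

### Previous results

Friedman [Fr] formulated the three-species Stokes model and proved local well-posedness. Chen and Friedman [ChF] proved the same for Darcy's law. Wu and Cui [WC1] reduced the Stokes model to one species with $\varepsilon=0$, proved stability for large $\gamma$ and instability for small $\gamma$, and left the full model open. They later allowed small $\varepsilon>0$, still with one species [WC2].

For three species, Cui and Friedman [CF1] proved that radial solutions are global, with radius bounded above and below. I know of no earlier existence, uniqueness or stability theorem for the stationary state.

More is known for the two-species model of Pettet et al. [P].

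* The radial stationary state exists and is unique [CF2].
* Under radial perturbations it is linearly stable [CCF] and locally nonlinearly stable [C1, C2]. Global stability is conjectured in [C1]. Convergence of the radius is proved in [CCF] under the assumption $\int_T^{T+1}|\dot R|\,dt\to0$.
* Under non-radial perturbations, Cui [C3] proved *linear* stability for Darcy's law and large $\gamma$. He assumed linear rates whose coefficients satisfy $k_B>k_D\ge2k_Q$, $k_B>k_P$ and $k_Bk_Q\le k_Dk_P$. He conjectured that $k_B>k_D$ suffices, and left nonlinear stability open.

### New results

Both theorems hold for two or three species and for either law.

**Theorem 1.** *There is exactly one radial stationary solution with continuous fractions. Denote its radius by $R_*$. For $\varepsilon=0$, every radial solution with continuous initial fractions and $P+Q>0$ on the initial surface is global and satisfies*
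$$R(t)\to R_*,\qquad (P,Q,N)(yR(t),t)\to(P_*,Q_*,N_*)(yR_*),$$
*uniformly for $y\in[\delta,1]$, for every $\delta>0$.*

For the second theorem, rescale so that the stationary tumor is the unit ball $B$, and write $x=r\omega$. Put
$$z=(z_1,z_2)=\Big(\frac P{P+Q},\,P+Q\Big),$$
or $z=z_1$ for two species. Fix a smooth cutoff $\chi(r)$ equal to $0$ near $0$ and to $1$ near $1$, and let $\Phi_\rho(x)=x+\chi(r)\rho(\omega)\omega$. We describe a solution by $U=(\varphi,\rho)$, where
$$\Omega(t)=x_0(t)+\Phi_\rho(B),\qquad z\circ(x_0+\Phi_\rho)=z_*+\varphi,$$
and $x_0(t)$ is the material point that starts at the origin.

The profile $z_*$ need not be differentiable at the centre, so we use a weighted norm. Identify $\bar B\setminus\{0\}$ with the cylinder $\mathcal Z=(-\infty,0]\times S^2$ through $(\log r,\omega)$. For small $0<\beta<a$, fixed in Section 6, set
$$\|\varphi\|_X=|\varphi(0)|+\|r^{-a}(\varphi-\varphi(0))\|_{C^{1+\beta}(\mathcal Z)}.$$
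Then $C^{1+\beta}(\bar B)\subset X\subset C^a(\bar B)$. Write $h^s$ for the little Hölder spaces. Let $E_0=h^{1+\beta}(S^2)$, and let $E_1=h^{2+\beta}(S^2)$ for Stokes and $E_1=h^{4+\beta}(S^2)$ for Darcy. Put $H=X\times E_1$.

Finally, let $\Lambda(\sigma)$ be the larger eigenvalue of the $2\times2$ rate matrix in the $P,Q$ equations.

**Theorem 2.** *For three species, assume*
$$K_R+\Lambda(\sigma_*(0))\ne0. \tag{ND}$$
*There are $0<\gamma_-\le\gamma_+<\infty$ such that the following hold for $\varepsilon=0$.*

*(a) If $\gamma>\gamma_+$, every sufficiently small $U_0\in H$ gives a unique global solution. For some $C,\nu>0$ and some point $x_\infty$,*
$$\|U(t)\|_H+|x_0(t)-x_\infty|\le Ce^{-\nu t}\|U_0\|_H .$$

*(b) If $\gamma<\gamma_-$, the stationary state is nonlinearly unstable in $H$.*

*Both statements also hold for $0<\varepsilon<\varepsilon_0(\gamma)$, with the nutrient perturbation included in the norm as in Section 7.*

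Condition (ND) excludes only the borderline between a living and a fully dead centre. It holds automatically if $K_R\ge K_D(0)$. We do not prove that $\gamma_-=\gamma_+$.

The proof rests on two new facts. First, the radial problem has a comparison principle if position is measured by the volume *outside* a point (Lemma 2). Second, at infinite surface tension each non-radial mode is a rank-one perturbation of an operator with a maximum principle and an explicit supersolution (Lemmas 6–8).

## 2. Monotone structure

In the variable $z$, the cell equations read
$$z_t+v\cdot\nabla z=f(\sigma,z),\qquad\operatorname{div}v=g(\sigma,z),$$
where
$$
\begin{aligned}
f_1&=K_P(1-z_1)-K_Qz_1+(K_B-K_A+K_D)z_1(1-z_1),\\
f_2&=z_2\big[(K_Bz_1+K_R)(1-z_2)-K_Az_1-K_D(1-z_1)\big],\\
g&=K_Bz_1z_2-K_R(1-z_2).
\end{aligned}
$$
For two species, $f=f_1$ and $g=(K_B-K_A)z_1-K_D(1-z_1)$, and all statements about $z_2$ are to be ignored. Vector inequalities are componentwise, and $\mathbf 1$ is the vector of ones. We use three properties.

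**(K1)** The unit cube is invariant under $\dot z=f$. On it, $f_\sigma$, $g_\sigma$, $g_z$ and the off-diagonal entries of $f_z$ are nonnegative. Also $g_\sigma>0$ if $z>0$.

**(K2)** For $\sigma=1$, the point $\mathbf 1$ attracts every $z$ with $z_2>0$. The matrix $f_z(1,\mathbf 1)$ is diagonal, with diagonal entries less than $-g_1$, where $g_1:=g(1,\mathbf 1)=K_B(1)>0$.

**(K3)** There are $\sigma_c\in(0,1)$ and $0<z^c<\mathbf 1$ with $f(\sigma_c,z^c)=0$ and $g(\sigma_c,z^c)=0$.

Property (K1) follows directly from the formulas. For (K2), at $\sigma=1$ we have
$$f_1=(1-z_1)(K_P+K_Bz_1),\qquad f_2=z_2(1-z_2)(K_Bz_1+K_R).$$
For (K3), note that $\Lambda(0)<0<\Lambda(1)$. At a zero $\sigma_c$ of $\Lambda$, take a positive null vector $(P,Q)$. For three species put $N=(K_AP+K_DQ)/K_R$. Then normalize the sum to $1$.

Let $\Sigma(r,R)$ solve $\Delta\Sigma=F(\Sigma)$ in the ball of radius $R$, with boundary value $1$. Then $0<\Sigma\le1$, and $\Sigma_r>0$ for $r>0$. Comparison with linear $F$ shows that $\Sigma\to1$ uniformly as $R\to0$, and that the mean of $\Sigma$ tends to $0$ as $R\to\infty$.

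**Lemma 1.** *For $0<r<R$,*
$$\Sigma_R+(r/R)\Sigma_r<0\le\Sigma_R+(R/r)^2\Sigma_r .$$

*Proof.* Both expressions vanish at $r=R$. The function $\Sigma_r/r=\int_0^1F(\Sigma(sr,R))s^2ds$ increases in $r$. With $\mathcal E=\Delta-F'(\Sigma)$, we compute
$$\mathcal E\Sigma_R=0,\qquad \mathcal E(r\Sigma_r)=2F(\Sigma)>0,\qquad \mathcal E(r^{-2}\Sigma_r)=-4r^{-2}(\Sigma_r/r)_r\le0.$$
Since $r^{-2}\Sigma_r\to+\infty$ at $0$, the maximum principle gives both inequalities. ∎

## 3. Proof of Theorem 1

In the radial case $v$ is determined by its divergence, so the two laws agree. Put
$$V=R^3/3,\qquad W=(R^3-r^3)/3,\qquad S(W,V)=\Sigma(r,R).$$
Then $S$ decreases in $W$ and, by Lemma 1, is *nondecreasing in $V$*. The problem becomes
$$z_t+cz_W=f(S,z),\qquad c(W,t)=\int_0^Wg(S,z)\,dW',\qquad \dot V=c(V,t). \tag{1}$$

Solutions are understood along characteristics. Label particles by their initial value of $W$, and let $J$ be the Jacobian of the flow. The vector $J(P,Q,N)$ solves the linear rate equations, with $\sigma$ a locally Lipschitz function of $J>0$ in the sup norm. This is an ODE in a space of continuous functions. It preserves nonnegativity, and its solutions are global because $|J_t|\le CJ$. On particles with $P+Q=0$, we give $z_1$ any initial value in $[0,1]$ and evolve it by $f_1$. This does not affect $P,Q,N$ or $g$.

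At $\sigma=0$, the reaction term for $3P+2Q+N$ is at most $-c_0(P+Q+N)$ for some $c_0>0$. Hence $I=\int_0^V(3P+2Q+N)\,dW$ satisfies
$$V\le I\le3V,\qquad\dot I\le-c_0V+C\int_0^VS\,dW.$$
The last integral is $o(V)$ as $V\to\infty$. So there is a constant $V_{\max}$, independent of the data, such that
$$\limsup_{t\to\infty}V(t)\le V_{\max}. \tag{2}$$

For states $Z=(V,z)$ and $\bar Z=(\bar V,\bar z)$, write $Z\preceq\bar Z$ if
$$V\le\bar V\quad\text{and}\quad z(W)\le\bar z(W')\ \text{ whenever }0\le W'<W\le V .$$
Let $Z^c=(V^c,z^c)$, where $V^c>0$ is so small that $S(V^c,V^c)\ge\sigma_c$.

**Lemma 2 (comparison).** *For solutions of (1), $Z(0)\preceq\bar Z(0)$ implies $Z(t)\preceq\bar Z(t)$ for all $t\ge0$. Likewise, $Z^c\preceq\bar Z(0)$ implies $Z^c\preceq\bar Z(t)$.*

*Proof.* In the system (1) for $\bar Z$, replace $g$ by $g+\delta$ with $\delta>0$. This adds $\delta$ times the identity to the rate matrix in the ODE above. By continuous dependence, it suffices to treat this modified system.

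Write $\bar g=g(S(W,\bar V),\bar z)$. Suppose that, on a time interval $[0,t_1]$,
$$V\le\bar V,\qquad g\le\bar g+\delta\ \text{ on }[0,V]. \tag{3}$$
This holds for $t_1=0$. Then $c\le\bar c$ on $[0,V]$, and $\bar c$ is Lipschitz in $W$. So if two characteristics satisfy $\bar W(t)<W(t)$ at a time $t\le t_1$, they do so at all earlier times. Along them, $S(W,V)\le S(\bar W,\bar V)$. By (K1) and the comparison theorem for cooperative ODEs, $z\le\bar z$ along them.

Thus $Z\preceq\bar Z$ on $[0,t_1]$, and by continuity $g\le\bar g$ on $[0,V]$. If $V(t_1)=\bar V(t_1)$, then $\frac{d}{dt}(\bar V-V)\ge\delta V>0$ at $t_1$. Hence (3) persists beyond $t_1$. Being a closed condition, it holds for all time.

The same proof applies to the constant state $Z^c$, regarded as having $\sigma\equiv\sigma_c$ and $c\equiv0$. ∎

Comparing a solution with itself shows that nonincreasing profiles remain nonincreasing.

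Call a stationary state *monotone* if $z$ is continuous and nonincreasing, $z(0)=\mathbf 1$, and $c>0$ on $(0,V)$. Such a state satisfies $cz'=f$, $c'=g$ and $c(0)=c(V)=0$.

**Lemma 3.** *There is at most one monotone stationary state.*

*Proof.* Take two, with $V^1\le V^2$. Use $s=W/V^i$ as the variable and divide $c^i$ by $V^i$. The equations keep their form. By Lemma 1, $\sigma^1(s)\ge\sigma^2(s)$, strictly for $s>0$ if $V^1<V^2$. The difference $y=z^2-z^1$ therefore satisfies
$$c^2y'\le \mathsf A(s)y+(c^2-c^1)|(z^1)'|,\qquad (c^2-c^1)'\le \mathsf b(s)\cdot y. \tag{4}$$
Here $\mathsf A$ and $\mathsf b\ge0$ are averages of $f_z$ and $g_z$, and $\mathsf A(0)=f_z(1,\mathbf 1)$.

Suppose that the maximum $m$ of the components of $y$ on a short interval $[0,\delta]$ is positive. Then $c^2-c^1\le Csm$ there. Also $s|(z^1)'|=s|f|/c^1\to0$ as $s\to0$. The maximum is attained at some $s>0$, where the corresponding derivative is nonnegative. By (K2), inequality (4) gives $0\le(-g_1+o(1))m$ as $\delta\to0$, a contradiction.

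So $y\le0$ and $c^2\le c^1$ near $0$. System (4) is cooperative and regular on $(0,1)$, so these inequalities hold throughout. If $V^1<V^2$, then (K1) gives $\int_0^1g^1>\int_0^1g^2$, although both integrals vanish. Hence $V^1=V^2$, and by symmetry $z^1=z^2$. ∎

**Existence and convergence.** Let $Z(t)$ be a solution as in Theorem 1. By (K2), $z(0,t)\to\mathbf 1$. So for some $t_0$, some small $V^c$ and some large $V^+>V_{\max}$,
$$Z^c\preceq Z(t_0)\preceq(V^+,\mathbf 1).$$
Let $Z^-(t)$ and $Z^+(t)$ be the solutions starting from the two outer states. Their profiles are continuous and nonincreasing. Both dominate $Z^c$, and
$$Z^-(t)\preceq Z(t_0+t)\preceq Z^+(t). \tag{5}$$
Lemma 2 gives $Z^-(t)\preceq Z^-(t+s)$ for all $s,t\ge0$. Together with (2), it gives $Z^+(t+s)\preceq Z^+(t)$ for all $t\ge0$ and all $s$ larger than a fixed $s_0$. In both cases the volume converges and the profile converges pointwise.

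Let $(V,z)$ be either limit. By dominated convergence $c(\cdot,t)$ converges, and the limit satisfies $c(V)=0$. The limit $c$ is concave, strictly so near $0$, and hence positive on $(0,V)$. Pass to the limit in the weak form of $z_t+(cz)_W=f+gz$ on the time intervals $[t,t+1]$. This gives $cz'=f$ on $(0,V)$.

The monotone function $z$ has limits at both ends. They are zeros of $f$, because $\int dW/c$ diverges there. Since $z(0+)\ge z^c$, (K2) gives $z(0+)=\mathbf 1$.

Both limits are therefore monotone stationary states, and they coincide by Lemma 3. Since the profiles are monotone and bounded by $\mathbf 1$, they converge uniformly on $[0,V-\delta]$. Now (5) proves the convergence statement.

**Uniqueness.** By the convergence just proved, it only remains to exclude a stationary solution with $z_2=0$ on the surface. Such a solution has $c<0$ on a maximal interval $(0,W_1)$, with $c(W_1)=0$. Particles in this interval tend to the surface, so $z_2\to0$ along them. Near the surface, however,
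$$f_2\ge z_2[K_R(1-z_2)-K_D]\ge0 .$$
Hence $z_2\equiv0$ on $(0,W_1)$, and $c(W_1)=-K_RW_1\neq0$. This contradiction completes the proof of Theorem 1. ∎

## 4. The linearized problem

From now on $R_*=1$, (ND) holds, and primes denote $r$-derivatives. Write $v_*=u(r)\omega$ and $G=g(\sigma_*,z_*)$. The derivatives $f_\sigma$, $g_\sigma$, $g_z$ and $A=f_z$ are evaluated at $(\sigma_*,z_*)$. On $(0,1)$,
$$uz_*'=f,\qquad u'+2u/r=G,\qquad u<0,\qquad z_*'\ge0,\qquad G'>0.$$
Moreover $\int_0^1Gr^2dr=0$, $u'(0)=G(0)/3<0$ and $u'(1)=g_1$.

We also have $0<z_*<\mathbf 1$ on $(0,1)$. Indeed, $z_1=0$ would give $f_1>0$, and $z_2=0$ is excluded by ODE uniqueness. If $z_i=1$ at an interior point, then $z_i=1$ and $f_i=0$ on an interval. The formulas exclude this, first for $i=1$ and then for $i=2$.

**Lemma 4.** *The matrix $A(0)$ has negative eigenvalues. The functions $z_*$ and $u$ are smooth on $(0,1]$. For some $\alpha\in(0,1)$ and every $k\ge0$,*
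$$(r\partial_r)^k(z_*-z_*(0))=O(r^\alpha),\qquad (r\partial_r)^k(u/r-u'(0))=O(r^\alpha).$$

*Proof.* The matrix $A(0)$ is triangular, and $f=0$ at the centre. There $f_1$ is concave in $z_1$, positive at $0$ and negative at $1$, so $\partial_1f_1<0$. The vector $(z_1,1-z_1)$ is a positive eigenvector of the $P,Q$ rate matrix, so at the centre
$$f_2=z_2\big[K_R+\Lambda-(K_Bz_1+K_R)z_2\big].$$
If $z_2(0)>0$, then $\partial_2f_2<0$. If $z_2(0)=0$, the inequality $f_2/z_2\le0$ on $(0,1)$ gives $K_R+\Lambda\le0$, and (ND) gives $\partial_2f_2<0$.

Now consider $rz_*'=(r/u)f(\sigma_*,z_*)$ in the time $-\log r$. The limit $z_*(0)$ is exponentially attracting, and $\sigma_*-\sigma_*(0)=O(r^2)$. This gives the first estimate for $k=0$. The others follow by induction from this equation and $u/r=\int_0^1G(sr)s^2ds$.

Near $r=1$, the profile is an orbit of the system
$$(\dot r,\dot u,\dot z)=\big(u,\ u(g-2u/r),\ f\big),\qquad\sigma=\sigma_*(r).$$
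As $t\to-\infty$ it tends to $(1,0,\mathbf 1)$. This point lies on a normally hyperbolic curve of equilibria and has exactly one positive eigenvalue, $g_1$. The orbit therefore lies on the strong unstable manifold of the point. That manifold is a smooth graph over $r$, because its tangent has the form $(1,g_1,*)$. ∎

Let $\mathcal T=-u\partial_r+A$. Differentiating $uz_*'=f$ gives, for any scalar function $\xi$,
$$-\mathcal T(\xi z_*')=(u\xi'-u'\xi)z_*'+f_\sigma\sigma_*'\xi . \tag{6}$$

An orbit of $\dot r=u$ spends a bounded time outside any fixed neighbourhood of $\{0,1\}$. Since $A(0)$ and $A(1)$ are stable, there is $\mu_0>0$ such that
$$\text{the fundamental matrix of $A$ along any orbit segment of duration $t$ is }O(e^{-\mu_0t}). \tag{7}$$
By (K2), the same holds for $A+\frac12u'I$. Changing variables along the flow, we conclude that $e^{t\mathcal T}$ decays exponentially on $L^2(0,1)$.

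### The equations for one mode

Consider an Eulerian perturbation proportional to a spherical harmonic $Y_l$ of degree $l$. Let $\hat\varphi(r)$, $w(r)$ and $\eta$ be the amplitudes of the perturbations of $z$, the radial velocity and the radius.

The nutrient amplitude is $\sigma_l(r)\eta$, where $(\Delta-F'(\sigma_*))(\sigma_lY_l)=0$ and $\sigma_l(1)=-\sigma_*'(1)$. Thus
$$|\sigma_l|\le Cr^l,\qquad \sigma_0=\Sigma_R(\cdot,1),\qquad\sigma_1=-\sigma_*'.$$
The linearized equations are
$$\hat\varphi_t=\mathcal T\hat\varphi+f_\sigma\sigma_l\eta-z_*'w,\qquad \dot\eta=w(1)+g_1\eta. \tag{8}$$
The divergence of the velocity perturbation has amplitude $h=g_z\cdot\hat\varphi+g_\sigma\sigma_l\eta$.

Define
$$k_l(r,s)=\frac{(l+1)(s/r)^{l+2}+l(r/s)^{l-1}}{2l+1},\qquad \mathcal V_lh(r)=\int_r^1k_l(r,s)h(s)\,ds,$$
$$m_l(h)=\int_0^1hs^{l+2}ds,\qquad \xi_l=\frac{l+1}{2l+1}\,r^{-l-2}(1-r^n),$$
$$\mathcal W_lh=\xi_l\,m_l(h)-\mathcal V_lh,\qquad \pi_l=\xi_l-k_l(\cdot,1).$$
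The quantities that depend on the law are the following.

| | Stokes | Darcy |
|---|---|---|
| $n$ | $2l+3$ | $2l+1$ |
| $\zeta_l$ | $\dfrac{l(l+2)r^{l-1}-(l^2-1)r^{l+1}}{2l+1}$ | $r^{l-1}$ |
| $\theta_l$ | $\dfrac{(l+1)(2l+3)}{2l^2+4l+3}$ | $1$ |
| $d_l$ for $l\ge2$ | $\dfrac{l(l+2)(2l+1)}{4(2l^2+4l+3)}$ | $\dfrac{l(l-1)(l+2)}2$ |

For both laws we set $d_0=d_1=0$, and we take $n=3$ when $l=0$.

**Lemma 5.** *Let $M=m_l(h)+g_1\eta$. For $l=0$, we have $w=r^{-2}\int_0^rhs^2ds$ and $\dot\eta=M$. For $l\ge1$,*
$$w=\mathcal W_lh+g_1\pi_l\eta+\zeta_l\dot\eta. \tag{9}$$
*For $l\ge2$, we have $\dot\eta=\theta_lM-\gamma d_l\eta$. For $l=1$, in the frame of the particle $x_0(t)$, the value of $\dot\eta$ is determined by $w(0)=0$.*

*Proof.* The case $l=0$ is immediate. For $l\ge1$, let $\Gamma$ be the decaying solution in $\mathbb R^3$ of
$$\Delta\Gamma=(h1_B+g_1\eta\,\delta_{S^2})Y_l.$$
Outside $B$ it equals $-Mr^{-l-1}Y_l/(2l+1)$. Inside, $\Gamma_r$ has amplitude
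$$\tfrac{l+1}{2l+1}Mr^{-l-2}-\mathcal V_lh-g_1k_l(r,1)\eta .$$

*Darcy.* The velocity potential has boundary amplitude $-\frac\gamma2(l-1)(l+2)\eta$. Adding to $\Gamma$ the multiple of $r^lY_l$ that matches this value gives the formulas.

*Stokes.* The stationary stress is $2\nabla v_*-(2G+\gamma)I$. As in [WC1, (3.5)], the traction of the perturbation must therefore equal
$$\big[4g_1-\tfrac\gamma2(l-1)(l+2)\big]\eta Y_l\,\omega-2g_1\eta\nabla_\omega Y_l .$$
The field $\nabla\Gamma$, with pressure $\frac43hY_l$, solves the interior equations. Its traction is
$$(-4\Gamma_r-2\Delta_\omega\Gamma)\omega+2\nabla_\omega(\Gamma_r-\Gamma).$$
When this is expressed through the exterior values of $\Gamma$, the jump of $\Gamma_r$ supplies exactly the two $g_1$ terms.

Now add the two divergence-free Stokes solutions
$$\frac{a_1}l\nabla(r^lY_l)+a_2r^{l+1}\Big(Y_l\,\omega+\frac{l+3}{l(l+1)}\nabla_\omega Y_l\Big),$$
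with pressure $2a_2(2l+3)r^lY_l/l$. The kinematic, tangential and normal conditions become
$$
\begin{aligned}
\tfrac{l+1}{2l+1}M+a_1+a_2&=\dot\eta,\\
\tfrac{l+2}{2l+1}M+\tfrac{l-1}la_1+\tfrac{l+2}{l+1}a_2&=0,\\
-\tfrac{(l+1)(l+2)}{2l+1}M+(l-1)a_1+\tfrac{l^2-l-3}{l}a_2&=-\tfrac\gamma4(l-1)(l+2)\eta .
\end{aligned}
$$
The first two give
$$a_1=\frac{l(l+2)}{2l+1}\dot\eta,\qquad a_2=-\frac{(l+1)M+(l^2-1)\dot\eta}{2l+1},$$
which proves (9). The third reduces to $(l-1)(\dot\eta-\theta_lM+\gamma d_l\eta)=0$.

Rigid rotations have no radial component. Passing to the moving frame subtracts a constant vector, which affects only $l=1$ and imposes $w(0)=0$. ∎

In the variables of Theorem 2, $\varphi=\hat\varphi+\chi z_*'\eta$. Let $L$ be the resulting linearized operator on
$$\mathcal Y=L^2\big((0,1)\times S^2,dr\,d\omega\big)\times L^2(S^2).$$

## 5. The spectrum

Define
$$\mathcal A_ly=\mathcal Ty+z_*'\,\mathcal V_l(g_z\cdot y),\qquad \Psi_l=\xi_lz_*'\ge0,\qquad \mathcal S_lq=f_\sigma q+z_*'\,\mathcal V_l(g_\sigma q).$$
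The operator $\mathcal S_l$ preserves nonnegativity. Call $y$ *admissible* if it is locally absolutely continuous on $(0,1)$ and square integrable near $1$.

**Lemma 6 (maximum principle).** *Let $y$ and $\Psi$ be admissible.*

*(i) If $y$ is real and $\mathcal A_ly\ge0$, then $y\le0$.*

*(ii) If $\operatorname{Re}\lambda\ge0$ and $|(\lambda-\mathcal A_l)y|\le-\mathcal A_l\Psi$ componentwise, with $\Psi$ real, then $|y|\le\Psi$.*

*Proof.* The off-diagonal and integral terms of $\mathcal A_l$ have nonnegative coefficients. So in (i), $\mathcal A_ly_+\ge0$ almost everywhere. Let $p$ be the sum of the components of $y_+$, and put $I(r)=\int_r^1p$. By (K2) there is $\mu>0$ such that, near $r=1$,
$$(|u|p)'\ge\mu p-CI .$$
Integrate from $r$ to points $r_k\to1$ at which $|u|p\to0$. This gives
$$-|u|p(r)\ge\big(\mu-C(1-r)\big)I(r),$$
so $p=0$ near $1$. Gronwall's inequality, applied inward, gives $p=0$ on $(0,1)$.

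For (ii), the same sign structure gives $\mathcal A_l|y|\ge-|(\lambda-\mathcal A_l)y|$. Apply (i) to $|y|-\Psi$. ∎

**Lemma 7 (supersolution).** *For all $l\ge0$,*
$$-\mathcal A_l\Psi_l\ge\mathcal S_l(\sigma_*'\xi_l)\ge0 .$$

*Proof.* By (6) and $G'=g_z\cdot z_*'+g_\sigma\sigma_*'$, it suffices to prove
$$u\xi'-u'\xi\ge\mathcal V_l(G'\xi)\qquad\text{for }\xi=r^{-l-2}(1-r^n). \tag{10}$$
Since $G$ has mean zero on $B$, we have $u=-\int_0^1G'(s)u_s\,ds$, where
$$u_s(r)=\tfrac13(1-s^3)r\quad(r<s),\qquad u_s(r)=\tfrac13s^3\xi_0(r)\quad(r>s).$$
As $G'\ge0$, inequality (10) follows once we show that
$$j(r,s):=u_s'\xi-u_s\xi'-1_{\{r<s\}}k_l(r,s)\xi(s)\ge0 .$$
This last inequality does not involve the rates of the model.

*The case $r>s$.* Here
$$j=-\tfrac13s^3\xi_0^2(\xi/\xi_0)'=s^3r^{-l-5}E(r),$$
where
$$E(r)=\tfrac13(1-r^3)\big(l+3+(n-l-3)r^n\big)-(1-r^n).$$
With $r=e^{-\tau}$,
$$\frac\xi{\xi_0}=r^{(n-3)/2-l}\,\frac{\sinh(n\tau/2)}{\sinh(3\tau/2)} .$$
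The exponent of $r$ is $0$ or $-1$, and $n\ge3$. So this ratio is nonincreasing in $r$. Hence $j\ge0$, and $E\ge0$ on $(0,1)$.

*The case $r<s$.* Here
$$r^{l+2}j=\frac{1-s^3}3\big(l+3+(n-l-3)r^n\big)-\frac{1-s^n}{2l+1}\big(l+1+l(r/s)^{2l+1}\big).$$
At $r=s$ the right side equals $E(s)\ge0$. If $n=2l+3$, its $r$-derivative is at most
$$l\,n\,r^{2l}s^2\Big[\frac{1-s^3}3-\frac{s^{-n}-1}n\Big].$$
This is nonpositive, because $(1-s^3)/3\le-\log s\le(s^{-n}-1)/n$. If $n=2l+1$, the right side is affine in $r^n$, and its value at $r=0$ is
$$(l+3)\frac{1-s^3}3-(l+1)\frac{1-s^n}n\ge0 .$$
In both cases $j\ge0$. ∎

The operator that governs the cells at infinite surface tension is
$$\mathcal L_l\psi=\mathcal T\psi-z_*'\mathcal W_l(g_z\cdot\psi)=\mathcal A_l\psi-\Psi_l\,m_l(g_z\cdot\psi).$$

**Lemma 8.** *Let $l\ge1$ and $\operatorname{Re}\lambda\ge0$. If $\mathcal L_l\psi=\lambda\psi$ and $r\psi\in L^2(0,1)$, then $\psi=0$.*

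*Proof.* Put $M=m_l(g_z\cdot\psi)$ and $\bar m=m_l(g_z\cdot\Psi_l)\in[0,\infty)$. By Lemma 6(ii) with $\Psi=0$, it suffices to show that $M=0$.

Let $\lambda=0$. If $M\ne0$, we may take $\psi$ real with $M=1$. Then $\mathcal A_l\psi=\Psi_l\ge0$, so $\psi\le0$ and $M\le0$, a contradiction.

Let $\lambda\ne0$, and put $y=\psi+(M/\lambda)\Psi_l$. Then
$$(\lambda-\mathcal A_l)y=-(M/\lambda)\mathcal A_l\Psi_l.$$
Lemmas 6 and 7 give $|y|\le|M/\lambda|\Psi_l$. Therefore
$$|\lambda+\bar m|\,|M/\lambda|=|m_l(g_z\cdot y)|\le\bar m\,|M/\lambda| .$$
Since $|\lambda+\bar m|>\bar m$, we get $M=0$. ∎

**Proposition 9.** *For every $\gamma>0$, the semigroup $e^{tL}$ on $\mathcal Y$ has negative essential growth bound. For large $\gamma$ it decays exponentially. For small $\gamma$, $L$ has an eigenvalue with positive real part.*

*Proof.* **Step 1: compactness.** For $l\ge2$, put $\psi=\hat\varphi+\zeta_lz_*'\eta$. For Darcy's law this substitution is due to Cui [C3]. With $h_l=g_\sigma\sigma_l-\zeta_l\,g_z\cdot z_*'$, equations (6), (8) and (9) give
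$$\psi_t=\mathcal L_l\psi+c_l\eta,\qquad \dot\eta=\theta_lm_l(g_z\cdot\psi)+(e_l-\gamma d_l)\eta, \tag{11}$$
where
$$c_l=z_*'\big(u\zeta_l'-u'\zeta_l-\mathcal W_lh_l-g_1\pi_l\big)+f_\sigma(\sigma_*'\zeta_l+\sigma_l),\qquad e_l=\theta_l\big(g_1+m_l(h_l)\big).$$
These coefficients do not depend on $\gamma$.

The kernel of $\mathcal W_l$ is bounded in modulus by $\min(r/s,s/r)^{l-1}$, and $|z_*'|\le Cr^{\alpha-1}$. So $z_*'\mathcal W_l$ has Hilbert–Schmidt norm $O(l^{-1/2})$ on $L^2(0,1)$. Also
$$|\zeta_l|+|u\zeta_l'|+|\pi_l|\le Cr^{l-1}\big(1+l(1-r)\big)^2\le C'r .$$
Hence the substitution is an isomorphism of $\mathcal Y$. By dominated convergence,
$$\|\mathcal L_l-\mathcal T\|+\|c_l\|_{L^2}+\|m_l\|+|e_l-g_1|\to0\quad\text{as }l\to\infty. \tag{12}$$

For $l=0,1$ we keep the variable $\hat\varphi$. The kernel of $h\mapsto w$ is bounded for $s<r$ and is $O(r^2)$ for $s>r$. The remaining $\eta$ term in $w$ is $O(r^2)$. So $(\hat\varphi,\eta)\mapsto z_*'w$ is compact for these modes too.

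Thus $L$ is similar to a compact perturbation of the direct sum of the operators $\operatorname{diag}(\mathcal T,\,g_1-\gamma d_l)$. The first component of this sum generates a decaying semigroup, and the second a compact one. So the essential growth bound is negative. Consequently, $e^{tL}$ decays exponentially unless $L$ has an eigenvalue with $\operatorname{Re}\lambda\ge0$ [EN, Section V.3]. In Steps 2–4, $\lambda$ denotes such an eigenvalue.

**Step 2: $l=0$.** Put $y=\hat\varphi+r^{-2}z_*'\eta$ and $q=\sigma_0+r^{-2}\sigma_*'$. Lemma 1 says that $0\le q<\sigma_*'\xi_0$ on $(0,1)$. Using (6) and $\mathcal V_0(r^{-2}G')=r^{-2}(g_1-G)$, the eigenvalue equations become
$$(\lambda-\mathcal A_0)y=\eta\,\mathcal S_0q,\qquad (\lambda-G(0))\eta=m_0(g_z\cdot y)+m_0(g_\sigma q)\eta .$$
Lemmas 6 and 7 give $|y|\le|\eta|\Psi_0$. If $\eta\ne0$, then
$$|\lambda-G(0)|<m_0(G'\xi_0)=\int_0^1G'(s)(1-s^3)\,ds=-G(0),$$
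which is impossible. So $\eta=0$ and $y=0$.

**Step 3: $l=1$.** Put $\psi=\hat\varphi+z_*'\eta$, so that $r\psi\in L^2$ and $h=g_z\cdot\psi-G'\eta$. Integration by parts gives $\mathcal W_1G'-g_1\pi_1=u'$. Hence
$$w=\mathcal W_1(g_z\cdot\psi)+(\lambda-u')\eta .$$
By (6) and (8), $\mathcal L_1\psi=\lambda\psi$, so $\psi=0$ by Lemma 8. The condition $w(0)=0$ now reads $(\lambda-u'(0))\eta=0$. Since $u'(0)<0$, we get $\eta=0$.

**Step 4: $l\ge2$ and large $\gamma$.** Each $\mathcal L_l$ is a compact perturbation of $\mathcal T$. By Lemma 8 it generates an exponentially decaying semigroup. With (12), this bounds $(\lambda-\mathcal L_l)^{-1}$ uniformly for $l\ge2$ and $\operatorname{Re}\lambda\ge0$.

An eigenvector of (11) must have $\eta\ne0$. Eliminating $\psi$ gives $|\lambda+\gamma d_l|\le C$, with $C$ independent of $l$, $\lambda$ and $\gamma$. This is impossible if $\gamma>\gamma_+:=C/\min_{l\ge2}d_l$.

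**Step 5: small $\gamma$.** The operator $\operatorname{diag}(\mathcal T,g_1)$ has the isolated simple eigenvalue $g_1>0$. By (12), system (11) is an arbitrarily small bounded perturbation of it if we first fix $l$ large and then take $\gamma$ small. So (11) has an eigenvalue near $g_1$. ∎

## 6. Proof of Theorem 2 for $\varepsilon=0$

Fix $\gamma$. With $\mu_0$ from (7), fix $0<\beta<a<\alpha$ such that $2a|u'(0)|<\mu_0$. Constants $C$ are independent of the time $T$ used below, while constants $C_T$ may depend on it.

The space $X$ is a Banach algebra on which smooth functions act smoothly. It embeds compactly in $h^\beta(\bar B)$, and its closed balls are closed under uniform convergence.

A vector field $b\in C^{1+\beta}(\bar B)$ with $b(0)=0$ is a bounded $C^{1+\beta}$ vector field on the cylinder $\mathcal Z$. With Lemma 4, this gives
$$\|b\cdot\nabla\varphi\|_{C^\beta}\le C\|b\|_{C^{1+\beta}}\|\varphi\|_X,\qquad \|b\cdot\nabla z_*\|_X\le C\|b\|_{C^{1+\beta}} . \tag{13}$$
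We follow a material point in order to have $b(0)=0$.

### Reduction to the ball

Let $\Sigma_\rho$ and $\tilde v$ be the nutrient and the velocity, pulled back to $B$. Near $0$, they are smooth functions of $(\varphi,\rho)\in h^\beta\times E_1$, with values in $h^{2+\beta}$ and $h^{1+\beta}$ respectively.

For the nutrient and for Darcy's law, this follows from Schauder theory and the implicit function theorem. For Stokes we use the Schauder theorem for the traction problem in divergence form [GM]. It states that $C^\beta$ data with zero total force and torque give a solution $(v,\Pi)\in C^{1+\beta}\times C^\beta$, unique up to rigid motions. After adding six Lagrange multipliers, the operator at $\rho=0$ is an isomorphism, and it depends smoothly on $\rho$. The multipliers vanish because surface tension exerts no net force or torque. This is the argument of [WC1, Lemmas 2.3–2.4].

We have $\dot x_0=\tilde v(0)$, and the problem becomes
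$$\rho_t=\mathcal Q(U),\qquad \varphi_t+b\cdot\nabla\varphi-A\varphi=\mathcal G(U), \tag{14}$$
where
$$
\begin{aligned}
\mathcal Q&=(\tilde v-\tilde v(0))|_{S^2}\cdot\Big(\omega-\frac{\nabla_\omega\rho}{1+\rho}\Big),\\
b&=(D\Phi_\rho)^{-1}\big(\tilde v-\tilde v(0)-\chi\mathcal Q\,\omega\big),\\
\mathcal G&=f(\Sigma_\rho,z_*+\varphi)-f(\sigma_*,z_*)-A\varphi-(b-v_*)\cdot\nabla z_* .
\end{aligned}
$$
The field $b$ vanishes at $0$ and is tangent to $S^2$. The maps $\mathcal Q$, $b$ and $\mathcal G$ are smooth from $h^\beta\times E_1$ into $E_0$, $C^{1+\beta}$ and $C^\beta$. By (13),
$$\|\mathcal G\|_X\le C\big(\|\varphi\|_{C^\beta}+\|\rho\|_{E_1}+\|\varphi\|_X^2\big). \tag{15}$$
By (6) with $\xi=\chi$, the substitution $\varphi=\hat\varphi+\chi z_*'\eta$ turns the linearization of (14) into (8). Hence (14) has the form
$$U_t=LU+\mathcal N(U),\qquad\|\mathcal N(U)\|_{\mathcal Y}\le C\|U\|_H^2 . \tag{16}$$

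Let $\mathcal D$ be the operator on $S^2$ with eigenvalues $d_l$. It is an elliptic pseudodifferential operator of order $1$ or $3$, with positive principal symbol. In Lemma 5, the multiplier $\theta_l$ has order zero, and the contribution of $h$ to $\dot\eta$ is bounded from $h^\beta$ to $E_0$ by Schauder theory. Therefore
$$\|\mathcal Q+(\gamma\mathcal D+1)\rho\|_{E_0}\le C\big(\|\varphi\|_{C^\beta}+\|\rho\|_{E_0}+\|U\|_H^2\big). \tag{17}$$

The operator $-\mathcal D$ generates analytic semigroups on the little Hölder scale; see [ES] and [WC1, (2.48)]. Continuous maximal regularity [Lu] gives, for $0\le\nu\le\frac12$,
$$\sup_{t\le T}e^{\nu t}\|\rho\|_{E_1}\le C\|\rho(0)\|_{E_1}+C\sup_{t\le T}e^{\nu t}\|\rho_t+(\gamma\mathcal D+1)\rho\|_{E_0}. \tag{18}$$

### The transport estimate

**Lemma 10.** *There are $C,\mu>0$, and for each $T$ there is $\delta_T>0$, with the following property. Let $b\in C([0,T];C^{1+\beta})$ vanish at $0$, be tangent to $S^2$, and satisfy $\|b-v_*\|_{C^{1+\beta}}\le\delta_T$. Then the propagator of $\varphi_t+b\cdot\nabla\varphi=A\varphi$ from time $s$ to time $t\le T$ has norm at most $Ce^{-\mu(t-s)}$ on $X$.*

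*Proof.* First let $b=v_*$. The propagator is $\varphi\mapsto\mathsf M_t\,(\varphi\circ\Xi_t)$, where $\Xi_t(r\omega)=r_t\omega$ is the backward flow and $\mathsf M_t$ is the fundamental matrix along it.

Put $k=|u'(0)|$. The function $u/r$ is negative and increasing. Hence
$$r_t\le re^{kt},\qquad 0<\frac{\partial\log r_t}{\partial\log r}=\frac{u(r_t)/r_t}{u(r)/r}\le1 .$$
By the variational equation, the second derivative of $\log r_t$ in $\log r$ is $O(t)$. So
$$\|\varphi\circ\Xi_t\|_X\le C(1+t)^2e^{akt}\|\varphi\|_X .$$
Differentiate the ODE for $\mathsf M_t$ and use (7) and Lemma 4. This gives
$$|(r\partial_r)^i\mathsf M_t|\le C(1+t)^2r^ae^{(ak-\mu_0)t}\qquad(i=1,2).$$
Thus $\|\mathsf M_t\|_X\le C(1+t)^2e^{(ak-\mu_0)t}$. Since $2ak<\mu_0$, the claim follows for $b=v_*$.

For general $b$, write the backward flow as $\Theta\circ\Xi_{t-s}$. On $\mathcal Z$, the field $v_*$ has bounded derivatives of all orders, and $b-v_*$ is $O(\delta_T)$ in $C^{1+\beta}$. So, for fixed $T$, $\Theta$ tends to the identity in $C^{1+\beta}(\mathcal Z)$ as $\delta_T\to0$. Composition with $\Theta$ is then bounded on $X$ by an absolute constant.

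Moreover $A\circ\Theta\to A$ in $X$, because $r^{-a}(A-A(0))$ has bounded derivatives of all orders on $\mathcal Z$. Hence the new fundamental matrix tends to $\mathsf M_{t-s}$ in $X$, uniformly for $s\le t\le T$. The estimate follows for small $\delta_T$. ∎

### Local solutions

Put $\mathsf e=\|U_0\|_H$. Consider the complete metric space of functions $\varphi\in C([0,T_0];h^\beta)$ with $\sup_t\|\varphi\|_X\le C_1\mathsf e$, where $T_0\le1$.

Given such a $\varphi$, maximal regularity and the implicit function theorem solve $\rho_t=\mathcal Q(\varphi,\rho)$ in $C([0,T_0];E_1)\cap C^1([0,T_0];E_0)$. The solution is Lipschitz in $\varphi$, uniformly in $T_0$. Now solve the linear transport equation in (14), with $b$ and $\mathcal G$ evaluated at $(\varphi,\rho)$. Call the result $\tilde\varphi$.

Lemma 10 and (15) give $\|\tilde\varphi\|_X\le C\mathsf e+CT_0C_1\mathsf e$. The difference of two such solutions satisfies a transport equation with source
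$$\mathcal G^1-\mathcal G^2-(b^1-b^2)\cdot\nabla\tilde\varphi^2.$$
By (13), this source is bounded in $C^\beta$ by $C\sup_t\|\varphi^1-\varphi^2\|_{C^\beta}$. So $\varphi\mapsto\tilde\varphi$ is a contraction if we choose $C_1$ large, then $T_0$ small, then $\mathsf e$ small.

By iteration, for every $T$ and all sufficiently small $\mathsf e$ there is a unique solution on $[0,T]$ in this class. It satisfies $\|U(t)\|_H\le C_T\mathsf e$.

### The main estimates

By (16) and Duhamel's formula,
$$\sup_{t\le T}\|U(t)-e^{tL}U_0\|_{\mathcal Y}\le C_T\mathsf e^2. \tag{19}$$
Fix $0<\nu<\min(\mu,\frac12)$, and write $[\,\cdot\,]=\sup_{t\le T}e^{\nu t}\|\cdot\|$. Lemma 10, (15), (17) and (18) give
$$
\begin{aligned}
[\varphi]_X&\le C\big(\mathsf e+[\varphi]_{C^\beta}+[\rho]_{E_1}\big)+C_T\mathsf e^2,\\
[\rho]_{E_1}&\le C\big(\mathsf e+[\varphi]_{C^\beta}+[\rho]_{E_0}\big)+C_T\mathsf e^2 .
\end{aligned}
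$$
The embedding $H\subset h^\beta\times E_0$ is compact. So for every $\delta>0$,
$$\|\varphi\|_{C^\beta}+\|\rho\|_{E_0}\le\delta\|U\|_H+C_\delta\|U\|_{\mathcal Y}.$$
Taking $\delta$ small and using (19), we obtain
$$[U]_H\le C\mathsf e+C\,[e^{tL}U_0]_{\mathcal Y}+C_T\mathsf e^2 . \tag{20}$$

### Stability

Let $\gamma>\gamma_+$, and take $\nu$ below the decay rate in Proposition 9. Then (20) gives
$$\|U(T)\|_H\le Ce^{-\nu T}\mathsf e+C_T\mathsf e^2.$$
This is at most $\mathsf e/2$ if we choose $T$ large and then $\mathsf e$ small. Iteration gives global existence and exponential decay. Since $|\dot x_0|\le C\|U\|_H$, the point $x_0(t)$ converges exponentially. This proves (a).

### Instability

Let $\gamma$ be small, as in Proposition 9. For a fixed large $T$ and small $\mathsf e$, estimate (20) gives
$$\|U(T)\|_H\le\tfrac12\|U_0\|_H+C_T\|U_0\|_{\mathcal Y} . \tag{21}$$
Split $U=U^++U^-$, where $U^+$ is the spectral projection for the finitely many eigenvalues with positive real part. There are numbers $\lambda_+>\lambda_->1$ and equivalent norms $|\cdot|$ on the two subspaces of $\mathcal Y$ such that
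$$|e^{TL}U^+|\ge\lambda_+|U^+|,\qquad|e^{TL}U^-|\le\lambda_-|U^-|.$$

Choose a smooth datum with $U^+\ne0$ whose component $\varphi$ is compactly supported in $0<r<1$. Such data exist by density. Their small multiples keep $z$ in the unit cube. Choose $C_2\ge1$, and then $C_3$ sufficiently large, so that this datum lies in the cone
$$|U^-|\le C_2|U^+|,\qquad\|U\|_H\le C_3|U^+| .$$
Suppose that $U_0$ lies in the cone and $\|U_0\|_H\le\delta$. By (19) and (21),
$$
\begin{aligned}
|U^+(T)|&\ge(\lambda_+-C_TC_3\delta)\,|U_0^+|,\\
|U^-(T)|&\le(\lambda_-C_2+C_TC_3\delta)\,|U_0^+|,\\
\|U(T)\|_H&\le\big(\tfrac12C_3+C_T(1+C_2)\big)|U_0^+| .
\end{aligned}
$$
For a fixed small $\delta$, it follows that $U(T)$ is again in the cone and that $|U^+|$ grows by a fixed factor greater than $1$. So the solutions starting from arbitrarily small multiples of our datum leave the $\delta$-ball of $H$.

The growing component $U^+$ contains only degrees $l\ge2$, so the growth is not a translation. This proves (b). ∎

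## 7. Proof of Theorem 2 for small $\varepsilon>0$

Write the pulled-back nutrient as $\Sigma_\rho+q$, where $\Sigma_\rho$ is still the solution of the elliptic problem. Fix $p$ so large that $W^{2-2/p,p}(B)\subset C^{1+\beta}(\bar B)$, and let $\|q\|$ be the norm of this Sobolev space. In Theorem 2, replace $\|U\|_H$ by $\|U\|_H+\|q\|$. Accordingly, now $\mathsf e=\|U_0\|_H+\|q_0\|$.

The equation for $q$ is
$$\varepsilon q_t-\Delta_\rho q+F(\Sigma_\rho+q)-F(\Sigma_\rho)=\varepsilon(\mathbf d\cdot\nabla q-\varsigma),\qquad q|_{S^2}=0. \tag{22}$$
Here $\Delta_\rho$ is the pulled-back Laplacian, and $\mathbf d=(D\Phi_\rho)^{-1}(\dot x_0+\chi\rho_t\omega)$. The function $\varsigma$ is the pulled-back Eulerian time derivative of the elliptic solution. It solves $\Delta_\rho\varsigma=F'(\Sigma_\rho)\varsigma$, and its boundary value is $-(v\cdot\mathbf n)$ times the normal derivative of the elliptic solution. Thus $\mathbf d$ and $\varsigma$ are smooth functions of $(\varphi,\rho,q)\in h^\beta\times E_1\times h^\beta$ with values in $C(\bar B)$, and they vanish at $0$.

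In the time $t/\varepsilon$, equation (22) is a small perturbation of the exponentially stable Dirichlet problem for $\partial_t-\Delta+F'(\sigma_*)$. Apply $L^p$ maximal regularity [PS] on successive unit intervals of this time. For small $(\varphi,\rho)\in C([0,T];h^\beta\times E_1)$, we obtain a unique small solution, with
$$\|q(t)\|\le Ce^{-ct/\varepsilon}\|q_0\|+C\varepsilon\sup_{s\le t}\|U(s)\|_H. \tag{23}$$
The same estimate for differences shows that $q$ is Lipschitz in $(\varphi,\rho)$, with constant $O(\mathsf e+\varepsilon)$. Indeed, every term of (22) that depends on $(\varphi,\rho)$ carries a factor $q$ or $\varepsilon$. The construction of local solutions in Section 6 therefore applies unchanged.

The presence of $q$ adds terms of size $O(\|q\|)$ to (15), (16) and (17). For small $\varepsilon$, (23) gives
$$[q]\le C\mathsf e+C_T\varepsilon\mathsf e,\qquad\int_0^T\|q\|\,dt\le C_T\varepsilon\mathsf e .$$
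Hence (19) and (20) hold with $[U]_H+[q]$ in place of $[U]_H$, and with $C_T(\mathsf e+\varepsilon)\mathsf e$ in place of $C_T\mathsf e^2$. The stability and instability arguments use only that this error is a sufficiently small multiple of $\mathsf e$ once $T$ is fixed. Both therefore go through for $\varepsilon<\varepsilon_0(\gamma)$. ∎
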